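# Sharp Sobolev growth of the vorticity profile near monotone shear flows in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the 2D Euler equations linearized at a monotone shear flow without eigenvalues in a periodic channel. For every $s\ge0$ and every datum in $H^s$, we determine the growth rate of the $H^s$ norm of the vorticity profile, with matching upper and lower bounds and no loss of derivatives. Zillinger's exponents $3/2$ and $5/2$ are the first two of an infinite sequence of thresholds, at each of which the norm grows like $\sqrt{\log t}$. At a wall where $U''$ vanishes, the thresholds are instead $2,3,\dots$, and the norm stays bounded at the threshold.

## 1. Introduction

### 1.1 Setting

Let $U\in C^\infty([0,1])$ with $U'>0$ and $U''\not\equiv0$. On $\Omega=\mathbb T_L\times(0,1)$ consider
$$\partial_t\omega+U\partial_x\omega=U''\partial_x\psi,\qquad \Delta\psi=\omega,\qquad \psi|_{y=0,1}=0,\qquad \omega|_{t=0}=\omega_0 .$$
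The *profile* is $W(t,x,y)=\omega(t,x+tU(y),y)$. (If $U''\equiv0$, it is constant in time.)

We take $\omega_0$ real with zero mean in $x$, so only the Fourier modes $k\in\frac{2\pi}{L}\{1,2,\dots\}$ matter. Mode $k$ solves
$$\partial_t\omega+ik\mathcal L_k\omega=0,\qquad \mathcal L_k=U-U''\Delta_k^{-1},\qquad \Delta_k=\partial_y^2-k^2,$$
with Dirichlet conditions for $\Delta_k^{-1}$. Its profile is $W=e^{iktU}\omega$. We assume throughout:

**(S)** No $\mathcal L_k$ has an eigenvalue in $L^2(0,1)$.

This holds, for example, if $U''$ has no zero or if $L$ is small [WZZ]. It is necessary if all profiles are to be bounded in some $H^s$ with $s>0$ (Remark 6.1).

### 1.2 Previous results

Zillinger [Z1] proved that $W$ is bounded in $H^s_y$ for $s<3/2$, and for $s<5/2$ if $\omega_0$ vanishes on the walls. He assumed that $L\,U''$ is small and that the coefficients extend periodically in $y$. He proved unboundedness for $s>3/2$ if $U''\omega_0\ne0$ at a wall. He proved it for $s>5/2$ under the hypothesis that $U''\partial_yW$ has a nonzero limit at a wall. A model computation in [Z1, §4] predicts the threshold $1+1/p$ in $W^{s,p}$.

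The main later results are these.

- Wei, Zhang and Zhao [WZZ] replaced smallness by a spectral condition, and bounded $W$ in $L^2$, $H^1$ and a weighted $H^2$ space. Wei, Zhang and Zhu [WZZu] gave a proof of damping by space-time estimates and a commuting vector field.
- Under a spectral condition, Jia [J1] proved convergence of $W$ in $L^\infty$ for $H^3$ data, and in $W^{1,\infty}$ if the data vanish on the walls. Lu [Lu] described the singularities of the spectral density and the resulting asymptotics of the stream function.
- For circular flows, under smallness, Zillinger [Z2] isolated the unbounded part of the second derivative of $W$.
- Gevrey bounds hold if $U''$ and $\omega_0$ are supported away from the walls [J2, Z3]. Under smallness, $H^N$ bounds hold if the derivatives of $U''$ and $\omega_0$ of order at most $N$ vanish at the walls [Z3].

Nonlinear damping is known when $U''$ and the perturbation are supported away from the walls [IJ, MZ], and near Couette flow for perturbations vanishing there to infinite order [HIZ].

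### 1.3 Results

Fix a mode $k$, write $\partial_z=U'(y)^{-1}\partial_y$, and let $a\in\{0,1\}$ label the walls. Put $\mathcal K_0=L^2(0,1)$ and
$$\mathcal K_n=\{\omega_0\in H^n(0,1):\ \partial_z^jW(t,a)\to0\text{ as }t\to\infty\text{ for all }j<n,\ a=0,1\}.$$
Proposition 4.1 shows that for $\omega_0\in\mathcal K_n\cap H^{n+1}$ the limits
$$\ell_{n,a}(\omega_0)=\lim_{t\to\infty}\partial_z^nW(t,a)$$
exist. We have $\ell_{0,a}(\omega_0)=\omega_0(a)$, so $\mathcal K_1=H_0^1$. Define
$$\sigma_{n,a}=\begin{cases}n+\frac32,&U''(a)\neq0,\\ n+2,&U''(a)=0,\end{cases}\qquad s_*(\omega_0)=\min\{\sigma_{n,a}:\ \ell_{n,a}(\omega_0)\text{ is defined and nonzero}\},$$
with $\min\emptyset=\infty$. For a datum on $\Omega$, let $s_*$ be the minimum over its modes. Finally, set
$$\gamma_{s,\sigma}(t)=\begin{cases}1,&s<\sigma,\ \text{ or }\ s=\sigma\in\mathbb N,\\ \sqrt{\log(2+t)},&s=\sigma\notin\mathbb N,\\ (1+t)^{s-\sigma},&s>\sigma.\end{cases}$$

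**Theorem 1.** *Let $s\geq0$. Below, $C$ depends only on $U$, $L$ and the regularity index.*

*(a) For every nonzero $\omega_0\in H^s(\Omega)$ there is $c>0$ such that*
$$c\,\gamma_{s,s_*}(t)\le\|W(t)\|_{H^s(\Omega)}\le C\,\gamma_{s,s_*}(t)\,\|\omega_0\|_{H^s(\Omega)}\qquad(t\ge0).$$

*(b) In each mode, if $\omega_0\in H^s(0,1)$ and $\gamma_{s,s_*}\equiv1$, then $\|W(t)\|_{H^s(0,1)}\le C\|\omega_0\|_{H^s(0,1)}$. If $s<s_*$, then $W(t)$ converges in $H^s(0,1)$. For $\omega_0\in\mathcal K_n$,*
$$\|W(t)\|_{B^{n+3/2}_{2,\infty}}\le C\|\omega_0\|_{B^{n+3/2}_{2,\infty}}.$$

*(c) In each mode, every $\sigma_{n,a}$ equals $s_*$ for some smooth datum. The data whose profile is bounded in $H^s(0,1)$ form a closed subspace. Its codimension is the number of pairs $(n,a)$ for which $\gamma_{s,\sigma_{n,a}}$ is unbounded.*

*For $s\le N$, where $N\ge2$ is an integer, the upper bounds require only $U\in W^{N+2,\infty}$ and involve only the $\ell_{n,a}$ with $n\le N-2$.*

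In particular, the maps $\omega_0\mapsto W(t)$ are uniformly bounded in $H^s(\Omega)$, or in $L^2_xH^s_y$, exactly in the following ranges.

| | all data | data vanishing on the walls |
|---|---|---|
| $U''\ne0$ at some wall | $s<3/2$ | $s<5/2$ |
| $U''(0)=U''(1)=0$ | $s\le2$ | $s\le3$ |

The first row contains both stability theorems of [Z1], with the same regularity of $U$ and without smallness or periodicity.

For the next two theorems, let $\chi_a\in H^1(0,1)$ be the solution, constructed in Section 2, of
$$\Delta_k\chi_a=\frac{U''\chi_a}{U-U(a)},\qquad \chi_a(a)=1,\qquad\chi_a(1-a)=0 .$$

**Theorem 2.** *Fix $k$, and let $\omega_0\in\mathcal K_n\cap H^{n+2}$ have $s_*=n+\frac32$. Then, as $t\to\infty$,*
$$\partial_z^{n+2}W=-(n+1)\sum_{a}\frac{\ell_{n,a}}{U'(a)^2}\,U''\chi_a\,\frac{e^{ikt(U-U(a))}-1}{U-U(a)}+O_{L^2}\big(\sqrt{\log t}\big).$$
*For $1<p<\infty$, the profile is bounded in $W^{s,p}(0,1)$ if and only if $s<n+1+1/p$.*

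**Theorem 3.** *Suppose $m\ge0$ is the least integer such that $U^{(m+2)}$ is nonzero at some wall. In each mode, $C_c^\infty(0,1)\subset\mathcal K_{m+1}$, and for such data*
$$\ell_{m+1,a}(\omega_0)=(-1)^{a+1}(m+1)\frac{U^{(m+2)}(a)}{U'(a)^{m+1}}\int_0^1\frac{\chi_a\,\omega_0}{U-U(a)}\,dy .$$
*Hence, outside a proper subspace of $C_c^\infty(0,1)$, we have $s_*=5/2$ if $m=0$ and $s_*=m+3$ if $m\ge1$. The profiles of all $C_c^\infty$ data are bounded in every $H^s$ if and only if $U''$ vanishes to infinite order at both walls.*

**What is new.** To my knowledge, the following were not known, even under smallness:

- the endpoint results and the two-sided rates for all $s$;
- the sharp integer thresholds at walls where $U''=0$;
- the classification of all data at all regularities;
- the $W^{s,p}$ threshold predicted in [Z1], and Theorem 3.

The bounds up to the exponents $3/2$ and $5/2$ under (S) alone also appear to be new. Under the vanishing hypothesis of [Z3], identity (3.1) below gives $\omega_0\in\mathcal K_{N+1}$, so Theorem 1 improves the range there from $H^N$ to $H^{N+3}$.

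All results here are linear. Unlike [WZZ, J1], we do not treat unstable flows by projecting out the discrete spectrum.

**Method.** Section 2 follows the space-time and vector field method of [WZZu], with the limiting absorption argument used there and in [J1]. It reduces $H^N$ bounds to wall values of derivatives of the stream function. Section 3 expands these wall values to all orders, starting from the Green identity used in [Z1]. This closes the estimates at every integer order. Fractional orders then follow by interpolation, after removing finitely many special solutions. We use the standard interpolation and embedding theorems on an interval [T].

## 2. Space-time estimates

Use the variables $z=U(y)\in I=(z_0,z_1)$ and $\tau=kt$, and put
$$\lambda=\lambda(\tau)=k+\tau,\qquad g=U'\circ U^{-1},\qquad f=U''\circ U^{-1}=gg'.$$
Write $g_a=g(z_a)$ and $f_a=f(z_a)$. Then $\Delta_k=g^2\partial_z^2+f\partial_z-k^2$. Let $G$ be its Dirichlet inverse. With $\psi=G\omega$, $W=e^{iz\tau}\omega$ and $\Phi=e^{iz\tau}\psi$, the equation reads
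$$(\partial_\tau+iz)\omega=if\psi,\qquad\text{or}\qquad \partial_\tau W=if\Phi. \tag{2.1}$$
Since $\mathcal L_k$ is bounded on $H^N$, solutions with $H^N$ data are smooth in time with values in $H^N$.

In Sections 2–5, implicit constants are independent of $k$ and of time. We use $\lambda\ge k\ge2\pi/L$ freely, and write $\|\cdot\|$ for the $L^2(I)$ norm. The estimates at orders up to $N$, with $N\ge2$, use only $f,g\in W^{N,\infty}$.

Let $V$ be $H^1(I)$ with the norm $\|\phi\|_V^2=k^{-1}\|\phi'\|^2+k\|\phi\|^2$. Let $V'$ be the dual of $H^1_0$ with this norm, for the pairing $\langle u,\zeta\rangle=\int u\zeta\,dz$. Put
$$h_0=\frac{\sinh k(1-y)}{\sinh k},\qquad h_1=\frac{\sinh ky}{\sinh k}.$$
Multiplication by a Lipschitz function is bounded on $V$, and
$$\|\phi\|_\infty\lesssim\|\phi\|_V,\quad \|\phi\zeta\|_V\lesssim\|\phi\|_V\|\zeta\|_V,\quad \|h_a\|_V\lesssim1,\quad \|GZ\|_V\lesssim k^{-1}\|Z\|_{V'}. \tag{2.2}$$
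The last bound follows from the identity
$$-\langle\Delta_k\phi,\bar\phi/g\rangle=\int \big(g|\phi'|^2+k^2g^{-1}|\phi|^2\big)dz,\qquad\phi\in H_0^1.$$

We also have
$$\Big\|\int e^{iz\tau}F(\tau)\,d\tau\Big\|\lesssim\|F\|_{L^2_\tau V},\qquad \|e^{-iz\tau}u\|_{L^2_\tau V'}\lesssim\|u\|. \tag{2.3}$$
Indeed, let $\tilde F(c,z)=\int e^{ic\tau}F(\tau,z)d\tau$. Then $|\tilde F(z,z)|\lesssim\|\tilde F(z,\cdot)\|_V$, and Plancherel's theorem gives the first bound. The second follows by duality.

For $\operatorname{Im}c>0$ let $R(c)F=F/(z-c)$. If $F\in V$ and $\zeta\in H_0^1$, the extension of $F\zeta$ by zero lies in $H^1(\mathbb R)$, and
$$\langle R(c)F,\zeta\rangle=i\int_0^\infty e^{ic\xi}\,\widehat{F\zeta}(\xi)\,d\xi,\qquad \hat v(\xi)=\int e^{-iz\xi}v\,dz. \tag{2.4}$$
Apply Cauchy–Schwarz with the weight $k+\xi^2/k$, whose reciprocal has integral $\pi/2$ on $(0,\infty)$. This gives $\|R(c)\|_{V\to V'}\lesssim1$. Together with dominated convergence, it also shows that $R(c)$ extends norm-continuously to $\operatorname{Im}c\ge0$.

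For $\operatorname{Im}c>0$, the operator $R(c)$ is compact because it factors through the inclusion $V\subset L^2$. By continuity it is compact for real $c$ too. It tends to zero as $|c|\to\infty$.

**Lemma 2.1.** *Let $\mathcal T(c)\phi=GR(c)(f\phi)$. Then $1-\mathcal T(c)$ is invertible on $V$, with inverse bounded uniformly in $k$ and in $\operatorname{Im}c\ge0$.*

*Proof.* Since $\|\mathcal T(c)\|\lesssim1/k$, only finitely many $k$ need attention. For these, compactness, continuity and decay in $c$ reduce the claim to injectivity. Suppose $\phi=\mathcal T(c)\phi$, so that $\phi\in H_0^1$ and $\Delta_k\phi=R(c)(f\phi)$.

If $c\in\bar I$, pair this equation with $\bar\phi/g$ and take imaginary parts. The Poisson kernel gives $f(c)|\phi(c)|^2=0$. Hardy's inequality then shows that $\omega=f\phi/(z-c)$ lies in $L^2$, and $R(c)(f\phi)=\omega$ by dominated convergence. If $c\notin\bar I$, these two facts are immediate.

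In both cases $\phi=G\omega$ and $\mathcal L_k\omega=c\omega$. By (S), $\omega=0$, so $\phi=0$. ∎

Define $\chi_a=(1-\mathcal T(z_a))^{-1}h_a$ and $\theta_a=f\chi_a/(z-z_a)$. By Hardy's inequality, $R(z_a)(f\chi_a)=\theta_a$ in $V'$. Therefore
$$\Delta_k\chi_a=\theta_a,\qquad \chi_a(z_{a'})=\delta_{aa'},\qquad \|\chi_a\|_V\lesssim1. \tag{2.5}$$
If $f_a=0$, then $f/(z-z_a)$ is Lipschitz, and so $\|\theta_a\|_V\lesssim1$.

In the rest of this section, time norms are taken over $[\tau_0,T]$ with $\tau_0\ge0$. Put $Y=L^2V+L^1L^2$.

**Lemma 2.2.** *Suppose $u\in C([\tau_0,T];L^2)$ and $\phi\in L^2V$ solve*
$$(\partial_\tau+iz)u=if\phi+F,\qquad \Delta_k\phi=u+Z,\qquad \phi(\tau,z_a)=\beta_a(\tau). \tag{2.6}$$
*Then*
$$\|u\|_{L^\infty L^2}+\|u\|_{L^2V'}+\|\phi\|_{L^2V}\lesssim\|u(\tau_0)\|+\|F\|_Y+k^{-1}\|Z\|_{L^2V'}+\sum_a\|\beta_a\|_{L^2}.$$

*Proof.* Translate time so that $\tau_0=0$, and let $\mathcal DF(\tau)=\int_0^\tau e^{-iz(\tau-\tau')}F(\tau')d\tau'$. The Laplace transform $\int_0^\infty e^{ic\tau}(\cdot)\,d\tau$ turns $\mathcal D$ into $-iR(c)$. So $\mathcal D:L^2V\to L^2V'$ is bounded, by Plancherel's theorem. With (2.3) and Minkowski's inequality, this shows that
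$$\mathcal D:Y\to L^\infty L^2\cap L^2V'$$
is bounded.

We have $u=e^{-iz\tau}u(0)+\mathcal D(if\phi+F)$, and hence
$$\phi-iG\mathcal D(f\phi)=\phi_*:=G\big(e^{-iz\tau}u(0)+\mathcal DF+Z\big)+\sum_a\beta_ah_a .$$
By (2.2) and (2.3), $\|\phi_*\|_{L^2V}$ is bounded by the right side of the claim.

Extend $\phi_*$ by zero beyond $T$, and extend $\phi$ by solving this Volterra equation. Its kernel is uniformly bounded on $V$, so $\phi$ has a Laplace transform for large $\operatorname{Im}c$. That transform is $(1-\mathcal T(c))^{-1}$ applied to the transform of $\phi_*$. By Lemma 2.1 and the Paley–Wiener theorem, $\|\phi\|_{L^2V}\lesssim\|\phi_*\|_{L^2V}$. The formula for $u$ gives the other two bounds. ∎

The operator $X=\partial_z+i\tau$ commutes with $\partial_\tau+iz$ and with $\partial_z$. Set
$$u_j=X^j\omega=e^{-iz\tau}\partial_z^jW,\qquad \phi_j=X^j\psi=e^{-iz\tau}\partial_z^j\Phi,$$
$$w_{j,a}=\partial_z^jW(\tau,z_a),\qquad b_{j,a}=\partial_z^j\Phi(\tau,z_a).$$
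Note that $b_{0,a}=0$. The pair $(u_j,\phi_j)$ solves (2.6) with $\beta_a=e^{-iz_a\tau}b_{j,a}$ and
$$F_j=i\sum_{l<j}\binom jl f^{(j-l)}\phi_l,\qquad Z_j=-\sum_{l<j}\binom jl\big[(g^2)^{(j-l)}\phi_l''+f^{(j-l)}\phi_l'\big].$$
Define
$$E_N(T)=\sum_{j\le N}\big(\|u_j\|_{L^\infty L^2}+\|u_j\|_{L^2V'}+\|\phi_j\|_{L^2V}\big).$$
For $j\ge1$ we claim that
$$k^{-1}\|Z_j\|_{V'}\lesssim\sum_{l<j}\|\phi_l\|_V,\qquad \|F_j\|_Y\lesssim E_{j-1}. \tag{2.7}$$
The first bound follows from one integration by parts, since $(g^2)'=2f$.

For the second, estimate each term in $L^2V$, except $f^{(j)}\phi_0$ when $j\ge2$. For that term, $i\tau\phi_0=\phi_1-\phi_0'$ gives
$$\lambda\|\phi_0\|\lesssim k^{1/2}\big(\|\phi_0\|_V+\|\phi_1\|_V\big).$$
Since $\|\lambda^{-1}\|_{L^2(0,\infty)}=k^{-1/2}$, the $L^1L^2$ norm of that term is $O(E_1)$.

Lemma 2.2 and induction on $j$ now give
$$E_N(T)\lesssim\|W(\tau_0)\|_{H^N}+\sum_{1\le j\le N}\sum_a\|b_{j,a}\|_{L^2(\tau_0,T)}. \tag{2.8}$$
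In particular, $E_0\lesssim\|W(\tau_0)\|$.

## 3. Expansion at the walls

Differentiating (2.1) at a wall gives
$$\partial_\tau w_{j,a}=i\sum_{r=1}^j\binom jr f^{(j-r)}(z_a)\,b_{r,a}. \tag{3.1}$$
To close (2.8) and (3.1), we express the $b_{j,a}$ in terms of the $w_{l,a}$. Put
$$\nu_a=i\tau+(-1)^a\frac{k}{g_a},\qquad \mu_a=i\tau-(-1)^a\frac{k}{g_a},\qquad \alpha_{j,l,a}=-g_a^{-2}\sum_{r=0}^{\min(l,j-1)}\mu_a^{j-1-r}\nu_a^{r-l-1}.$$
Since $|\mu_a|=|\nu_a|\asymp\lambda$, we have
$$|\alpha_{j,l,a}|\lesssim\lambda^{j-l-2},\qquad |\partial_\tau\alpha_{j,l,a}|\lesssim\lambda^{j-l-3}.$$
For fixed $k$ and $j>l$, as $\tau\to\infty$,
$$\alpha_{j,l,a}=-(l+1)g_a^{-2}(i\tau)^{j-l-2}\big(1+O(1/\tau)\big). \tag{3.2}$$

**Lemma 3.1.** *Let $N\ge1$ and $W\in H^N$, and put $J=\sum_a\sum_{l\le N-2}\lambda^{-l}|w_{l,a}|$. For $1\le j\le N$,*
$$b_{j,a}=\sum_{l\le N-2}\alpha_{j,l,a}w_{l,a}+O\big(\lambda^{j-3}J+\lambda^{j-1-N}\|W\|_{H^N}\big). \tag{3.3}$$
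*In particular,*
$$|b_{j,a}|\lesssim\lambda^{j-2}J+\lambda^{j-1-N}\|W\|_{H^N}. \tag{3.4}$$

*Proof.* Put $\varepsilon=\lambda^{-2}J+\lambda^{-N}\|W\|_{H^N}$. The error in (3.3) is then $O(\lambda^{j-1}\varepsilon)$, and (3.4) implies $|b_{j,a}|\lesssim\lambda^j\varepsilon$.

*Step 1: the case $j=1$.* Green's identity $\partial_y\psi|_{y=0}=-\int_0^1h_0\omega\,dy$ gives
$$b_{1,0}=-g_0^{-1}\sum_\pm\int_I\eta_\pm\frac Wg\,dz,\qquad \eta_\pm=\pm e^{-i(z-z_0)\tau}\frac{e^{\pm k(1-y)}}{2\sinh k}.$$
Here $|\eta_+|\lesssim1$ and $k|\eta_-|\le1$. Also $\eta_\pm'=-\rho_\pm\eta_\pm$, where $\rho_\pm=i\tau\pm k/g$. The functions $1/\rho_\pm$ and their $z$-derivatives are $O(\lambda^{-1})$.

Drop the sign and write $Dv=(v/\rho)'$. Integrating by parts $N$ times,
$$\int_I\eta\,\frac Wg=-\sum_{l<N}\big[\eta\,\rho^{-1}D^l(W/g)\big]_{z_0}^{z_1}+\int_I\eta\,D^N(W/g).$$
The last integral and the term $l=N-1$ are $O(\lambda^{-N}\|W\|_{H^N})$. For $l\le N-2$, at either wall,
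$$\rho^{-1}D^l(W/g)=\rho^{-l-1}g^{-1}\partial_z^lW+O\Big(\lambda^{-l-1}\sum_{r<l}|\partial_z^rW|\Big),$$
and this error is $O(\lambda^{-2}J)$.

In the terms containing $\eta_-$, replace $\rho_-^{-l-1}$ by $\rho_+^{-l-1}$. The difference is $O(k\lambda^{-l-2})$, and $k|\eta_-|\le1$, so this also costs $O(\lambda^{-2}J)$. Since $\eta_++\eta_-$ equals $1$ at $z_0$ and $0$ at $z_1$, we obtain, for $a=0$,
$$b_{1,a}=-g_a^{-2}\sum_{l\le N-2}\nu_a^{-l-1}w_{l,a}+O(\varepsilon). \tag{3.5}$$
For $a=1$, use $\partial_y\psi|_{y=1}=\int_0^1h_1\omega\,dy$ with
$$\eta_\pm=\pm e^{-i(z-z_1)\tau}\frac{e^{\pm ky}}{2\sinh k},\qquad \rho_\pm=i\tau\mp k/g.$$
The same calculation gives (3.5).

*Step 2: recursion in $j$.* Fix a wall and drop $a$. We have
$$g^2(\partial_z-i\tau)^2\Phi+f(\partial_z-i\tau)\Phi-k^2\Phi=W.$$
Differentiate $j\le N-2$ times and evaluate at the wall. Since $\mu+\nu=2i\tau$ and $\mu\nu=-\tau^2-k^2/g^2$,
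$$b_{j+2}-(\mu+\nu)b_{j+1}+\mu\nu b_j=g^{-2}w_j+O\Big(\sum_{r\le j+1}\lambda^{j+1-r}|b_r|\Big). \tag{3.6}$$
Let $d_j=b_{j+1}-\mu b_j$, so that $b_j=\sum_{r<j}\mu^{j-1-r}d_r$. Then (3.3) follows from
$$d_j=-g^{-2}\sum_{l=j}^{N-2}\nu^{j-l-1}w_l+O(\lambda^j\varepsilon),\qquad 0\le j\le N-1. \tag{3.7}$$
For $j=0$ this is (3.5). Suppose it holds up to some $j\le N-2$. Then $|b_r|\lesssim\lambda^r\varepsilon$ for $r\le j+1$, so (3.6) reads
$$d_{j+1}=\nu d_j+g^{-2}w_j+O(\lambda^{j+1}\varepsilon).$$
This is (3.7) for $j+1$. ∎

## 4. Bounds for regular data

**Proposition 4.1.** *Let $\omega_0\in\mathcal K_n\cap H^{n+1}$, and suppose $\|W(\tau_0)\|_{H^{n+1}}\le1$ for some $\tau_0\ge0$. Then the limits $\ell_{n,a}$ exist and are $O(1)$. Uniformly in $\tau\ge\tau_0\ge0$,*
$$E_{n+1}(\tau)\lesssim1,\qquad |b_{j,a}|\lesssim\lambda^{j-n-2}\ \ (j\le n+1),\qquad |w_{j,a}-\delta_{jn}\ell_{n,a}|\lesssim\lambda^{j-n-1}\ \ (j\le n).$$

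*Proof.* Use induction on $n$, and apply Lemma 3.1 with $N=n+1$. If $n=0$, then $J=0$. If $n\ge1$, then $\ell_{n-1,a}=0$, and the induction hypothesis gives $J\lesssim\lambda^{-n}$. In both cases,
$$|b_{j,a}|\lesssim\lambda^{j-n-2}\big(1+\|W\|_{H^{n+1}}\big).$$
By (2.8),
$$E_{n+1}(T)^2\lesssim1+\int_{\tau_0}^T\lambda^{-2}E_{n+1}^2\,d\tau.$$
Gronwall's inequality gives the first two bounds. Then (3.1) gives $|\partial_\tau w_{j,a}|\lesssim\lambda^{j-n-2}$ for $j\le n$. This is integrable, so the limits exist. Integrating from $\tau$ to $\infty$ gives the last bound. Taking $\tau=\tau_0$ in it shows that $\ell_{n,a}=O(1)$. ∎

For the rest of this section, $\tau_0=0$.

**Proposition 4.2.** *Let $N\geq n+2$ and $q=N-n-2$. Let $\omega_0\in\mathcal K_n$ with $\|\omega_0\|_{H^N}\le1$.*

*(a) We have $E_N(\tau)\lesssim\lambda^{q+1/2}$, and for $1\le j\le N$,*
$$b_{j,a}=\alpha_{j,n,a}\ell_{n,a}+O\big(\lambda^{j-n-11/4}+\lambda^{j-1-N}\|W\|_{H^N}\big). \tag{4.1}$$

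*(b) If $f_a\ell_{n,a}=0$ for both $a$, then $\|W(\tau)\|_{H^N}\lesssim\lambda^q$, and*
$$\Big\|u_N-\sum_a\alpha_{N,n,a}\ell_{n,a}e^{-iz_a\tau}\theta_a\Big\|\lesssim k^q+\lambda^{q-1/4}. \tag{4.2}$$

*(c) For $\tau'\ge\tau$, we have $\|W(\tau')-W(\tau)\|_{H^{n+1}}\lesssim\lambda(\tau)^{-1/2}$.*

*Proof.* (a) Use induction on $N$. Proposition 4.1 controls $w_{l,a}$ for $l\le n$. For $n<l\le N-2$, the bounds at lower orders give $E_l\lesssim\lambda^{l-n-1}$ and $E_{l+1}\lesssim\lambda^{l-n-1/2}$. Hence
$$|w_{l,a}|\lesssim(E_lE_{l+1})^{1/2}\lesssim\lambda^{l-n-3/4}.$$
Thus $J\lesssim\lambda^{-n}$, and (3.3) gives (4.1). By (2.8),
$$E_N(T)^2\lesssim\lambda(T)^{2q+1}+\int_0^T\lambda^{-2}E_N^2\,d\tau ,$$
and Gronwall's inequality applies.

(b) Put $B_a=\alpha_{N,n,a}\ell_{n,a}$, so that $|B_a|\lesssim\lambda^q$ and $|\partial_\tau B_a|\lesssim\lambda^{q-1}$. Only walls with $f_a=0$ contribute, and for these $\|\theta_a\|_V\lesssim1$. By (2.5), the pair
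$$v=u_N-\sum_aB_ae^{-iz_a\tau}\theta_a,\qquad \phi_N-\sum_aB_ae^{-iz_a\tau}\chi_a$$
solves (2.6) with
$$F=F_N-\sum_a(\partial_\tau B_a)e^{-iz_a\tau}\theta_a,\qquad Z=Z_N,\qquad \beta_a=e^{-iz_a\tau}(b_{N,a}-B_a).$$
We have $\|v(0)\|\lesssim k^q$ and $E_{N-1}\lesssim1+\lambda^{q-1/2}$. By (4.1), $|\beta_a|\lesssim\lambda^{q-3/4}+\lambda^{-1}\|W\|_{H^N}$. Lemma 2.2 and (2.7) give
$$\|v(T)\|^2\lesssim k^{2q}+\lambda(T)^{2q-1/2}+\int_0^T\lambda^{-2}\|W\|_{H^N}^2\,d\tau .$$
Since $\|W\|_{H^N}\lesssim\lambda^q+\|v\|$, Gronwall's inequality gives $\|W\|_{H^N}\lesssim\lambda^q$. Substituting this back gives (4.2).

(c) By summing a geometric series, we may assume $\lambda(\tau')\le2\lambda(\tau)$. Let $j\le n+1$. The identity $i\tau u_j=u_{j+1}-u_j'$ gives, at each time,
$$\lambda\|u_j\|_{V'}\lesssim\|u_{j+1}\|_{V'}+k^{1/2}\|u_j\|.$$
Since $E_{n+2}\lesssim\lambda^{1/2}$, $E_{n+1}\lesssim1$ and $\tau'-\tau\le\lambda(\tau)$, it follows that
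$$k^{-1}\|u_j\|_{L^2(\tau,\tau';V')}\lesssim\lambda(\tau)^{-1/2}.$$
The elliptic equation in (2.6) and the bound (2.7) give
$$\|\phi_j\|_V\lesssim k^{-1}\|u_j\|_{V'}+\sum_{l<j}\|\phi_l\|_V+\sum_a|b_{j,a}|,$$
and $|b_{j,a}|\lesssim\lambda^{-1}$ by Proposition 4.1. By induction on $j$, we get $\|\phi_j\|_{L^2(\tau,\tau';V)}\lesssim\lambda(\tau)^{-1/2}$. Now integrate
$$\partial_\tau\partial_z^jW=ie^{iz\tau}\sum_{l\le j}\binom jlf^{(j-l)}\phi_l$$
over $[\tau,\tau']$ and apply (2.3). ∎

**Corollary 4.3.** *Under the hypotheses of Proposition 4.2, we have $\|W\|_{B^{n+3/2}_{2,\infty}}\lesssim1$ and*
$$\|W(\tau)\|_{H^s}\lesssim\gamma_{s,n+3/2}(\lambda)\qquad(0\le s\le N).$$
*If $f_a\ell_{n,a}=0$ for both $a$, then $\gamma_{s,n+3/2}$ can be replaced by $\gamma_{s,n+2}$.*

*Proof.* The last assertion, and the ranges $s\le n+1$ and $s\ge n+2$, follow by interpolating the integer bounds. For the remaining range, let $r\ge1$ and
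$$K(r)=\inf_{v}\big(\|W(\tau)-v\|_{H^{n+1}}+r^{-1}\|v\|_{H^{n+2}}\big).$$
If $r\ge\lambda$, choose $v=W(\tau)$. If $r<\lambda$, choose $v=W((r-k)_+)$, which satisfies $\|v\|_{H^{n+2}}\lesssim r^{1/2}$. Parts (a) and (c) of Proposition 4.2 give
$$K(r)\lesssim\min\big(r^{-1/2},\lambda^{1/2}r^{-1}\big).$$
The claims now follow from the real interpolation formulas, for $0<\vartheta<1$,
$$\|W\|_{H^{n+1+\vartheta}}^2\asymp\|W\|^2_{H^{n+1}}+\int_1^\infty r^{2\vartheta}K(r)^2\frac{dr}r,$$
$$\|W\|_{B^{n+3/2}_{2,\infty}}\asymp\|W\|_{H^{n+1}}+\sup_{r\ge1}r^{1/2}K(r).\qquad∎$$

## 5. Upper bounds without loss of derivatives

**Lemma 5.1.** *Fix $N\ge2$. For $n\le N-2$ and $a=0,1$, there are data $e_{n,a}\in\mathcal K_n$ with $\ell_{n,a'}(e_{n,a})=\delta_{aa'}$ and $\|e_{n,a}\|_{H^N}\lesssim1$. They are smooth if $U$ is.*

*Proof.* Let $\Lambda$ be a large constant and $\tau_0=(\Lambda-k)_+$. In this proof, label solutions by their profile $v=W(\tau_0)$. Since $\lambda(\tau_0)\ge\Lambda$, Proposition 4.1 gives
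$$\ell_{j,a}(v)=\partial_z^jv(z_a)+O(\Lambda^{-1}\|v\|_{H^N}) \tag{5.1}$$
for $j\le N-2$, whenever the left side is defined. The constant is independent of $\Lambda$.

Choose polynomials $p_{n,a}$ with $\partial_z^jp_{n,a}(z_{a'})=\delta_{jn}\delta_{aa'}$ for $j\le N-2$. Suppose the $e_{j,a'}$ with $j<n$ have been constructed, with $H^N$ norms $O(1)$ at time $\tau_0$.

Start from $v=p_{n,a}$. For $j=0,\dots,n-1$ in turn, replace $v$ by $v-\sum_{a'}\ell_{j,a'}(v)e_{j,a'}$. By (5.1), each correction is $O(\Lambda^{-1})$ in $H^N$. The resulting solution has its datum in $\mathcal K_n$ and satisfies $\ell_{n,a'}=\delta_{aa'}+O(\Lambda^{-1})$. For large $\Lambda$, inverting this $2\times2$ matrix gives $e_{n,0}$ and $e_{n,1}$.

Finally, solve back to time $0$. This step is needed only for the finitely many $k<\Lambda$, so the $H^N$ bounds remain uniform. ∎

**Decomposition of the data.** Let $N\ge2$ and $\omega_0\in H^{N-1}$. Define $v_0=\omega_0$ and, for $j\le N-2$,
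$$c_{j,a}=\ell_{j,a}(v_j),\qquad v_{j+1}=v_j-\sum_ac_{j,a}e_{j,a}\in\mathcal K_{j+1}.$$
With $\Pi\omega_0=v_{N-1}$, this gives
$$\omega_0=\Pi\omega_0+\sum_{j\le N-2}\sum_ac_{j,a}e_{j,a},\qquad \Pi\omega_0\in\mathcal K_{N-1},\qquad |c_{j,a}|\lesssim\|\omega_0\|_{H^{j+1}}. \tag{5.2}$$
If all $c_{j,a}$ vanish, then $s_*>N$. Otherwise, let $n$ be the first index with a nonzero coefficient. Then $\omega_0\in\mathcal K_n$ and $c_{n,a}=\ell_{n,a}(\omega_0)$, so
$$s_*=\min\{\sigma_{j,a}:c_{j,a}\ne0\}. \tag{5.3}$$

**Upper bounds.** Write $S(\tau)\omega_0=W(\tau)$. By (2.8) and Proposition 4.1, $S(\tau)$ is uniformly bounded on $L^2$ and on $H^1$. Interpolation settles the range $0\le s\le1$.

Now let $N-1\le s\le N$ with $N\geq2$. The linear map $\Pi$ is bounded on $H^{N-1}$ and on $H^N$. Proposition 4.1, with $n=N-2$ and with $n=N-1$, shows that $S(\tau)\Pi$ is uniformly bounded on both spaces. It is therefore uniformly bounded on $H^s$ and on $B^{N-1/2}_{2,\infty}$. Applying Corollary 4.3 to each $e_{j,a}$, we obtain
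$$\|W(\tau)\|_{H^s}\lesssim\|\omega_0\|_{H^s}+\sum_{(j,a):\,c_{j,a}\ne0}\gamma_{s,\sigma_{j,a}}(\lambda)\,\|\omega_0\|_{H^{j+1}}. \tag{5.4}$$
With (5.3), this proves the first bound in Theorem 1(b). The Besov bound follows in the same way with $N=n+2$.

Next, $\lambda=k(1+t)$, $s\ge j+1$ and $\sigma_{j,a}\ge j+3/2$. So every term in (5.4) satisfies
$$\gamma_{s,\sigma_{j,a}}(\lambda)\lesssim k^{s-j-1}\gamma_{s,s_*}(t),\qquad k^{s-j-1}\|\omega_0\|_{H^{j+1}}\lesssim\|\omega_0\|_{H^s}+k^s\|\omega_0\|.$$
Since
$$\|W\|^2_{H^s(\Omega)}\asymp\sum_k\big(\|W_k\|_{H^s}^2+k^{2s}\|W_k\|^2\big),$$
summing over $k$ proves the upper bound in Theorem 1(a).

**Convergence.** Since $\psi\in L^2(0,\infty;V)$, (2.1) and (2.3) show that $W(\tau)$ converges in $L^2$. Hence any profile that is bounded in $H^{s'}$ for some $s'>s$ converges in $H^s$.

For $s<1$, this applies to all $H^1$ data, and density together with the uniform bound gives convergence for all $H^s$ data. For $1\le s<s_*$, take $N=\lfloor s\rfloor+1$. The same density argument applies to $S(\tau)\Pi$. By (5.3), each $S(\tau)e_{j,a}$ with $c_{j,a}\neq0$ is bounded in some $H^{s'}$ with $s'>s$. This completes the proof of Theorem 1(b).

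## 6. Lower bounds

Fix a nonzero mode of $\omega_0$ at which $s_*$ is attained. From now on, constants may depend on $k$ and on the datum.

Since $\mathcal L_k$ has real coefficients, complex conjugation shows that $e^{-i\tau\mathcal L_k}$ is uniformly bounded on $L^2$ for negative times too. Hence $\|W(\tau)\|\gtrsim\|\omega_0\|$. This proves the lower bound when $\gamma_{s,s_*}\equiv1$, and on bounded time intervals in all cases.

Now suppose $\gamma_{s,s_*}$ is unbounded, and let $n$ be the index for which some $\ell_{n,a}\ne0$. Use (5.2) with $N=\lceil s\rceil\ge n+2$. The profile of $\Pi\omega_0$ is bounded in $H^s$. The datum $\omega_0-\Pi\omega_0$ is smooth, lies in $\mathcal K_n$, and has the same $\ell_{n,a}$. We may therefore assume that $\omega_0$ is smooth.

For $j\ge n+1$, combine (3.1), (3.2) and Proposition 4.2(a) with $N=j+1$. This gives
$$\partial_\tau w_{j,a}=-i(n+1)f_ag_a^{-2}\ell_{n,a}(i\tau)^{j-n-2}+O(\tau^{j-n-5/2}). \tag{6.1}$$

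**The endpoint $s=s_*=n+3/2$.** Choose $a$ with $f_a\ell_{n,a}\ne0$. By (6.1), $|w_{n+1,a}|\asymp\log\tau$ for large $\tau$.

We use an inequality of Brezis–Gallouët–Wainger type. For $1<p<\infty$ and $\tau\ge2$,
$$\|v\|_\infty\lesssim(\log\tau)^{1-1/p}\|v\|_{W^{1/p,p}}+\tau^{-1/2}\|v\|_{H^1}.$$
To prove it, extend $v$ to $\mathbb R$ and take Littlewood–Paley pieces $v_j$. For $2^j\le\tau$, use $\|v_j\|_\infty\lesssim2^{j/p}\|v_j\|_p$ and Hölder's inequality in $j$. For $2^j>\tau$, use $\|v_j\|_\infty\lesssim2^{-j/2}\|v\|_{H^1}$.

Take $v=\partial_z^{n+1}W$, whose $H^1$ norm is $O(\tau^{1/2})$. For large $\tau$ we get
$$\|W(\tau)\|_{W^{n+1+1/p,\,p}}\gtrsim(\log\tau)^{1/p}. \tag{6.2}$$
The case $p=2$ is the required bound. The proof of (6.2) used only that $\omega_0\in\mathcal K_n\cap H^{n+2}$ and $s_*=n+3/2$.

**The range $s>s_*$.** Fix an integer $j>s$. It suffices to prove
$$\|W\|_{H^j}\gtrsim\tau^{j-s_*}. \tag{6.3}$$
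Indeed, write $j=(1-\vartheta)s+\vartheta(j+1)$. Then
$$\|W\|_{H^j}\lesssim\|W\|_{H^s}^{1-\vartheta}\|W\|_{H^{j+1}}^\vartheta,\qquad \|W\|_{H^{j+1}}\lesssim\tau^{j+1-s_*}.$$
Together with (6.3), these give $\|W\|_{H^s}\gtrsim\tau^{s-s_*}$.

If $s_*=n+3/2$, choose $a$ as before. By (6.1),
$$\tau^{2(j-n-1)}\lesssim|w_{j,a}|^2\lesssim\|W\|_{H^j}\|W\|_{H^{j+1}}\lesssim\|W\|_{H^j}\,\tau^{j-n-1/2},$$
which is (6.3).

If $s_*=n+2$, then $f_a\ell_{n,a}=0$ at both walls. Apply (4.2) with $N=j$, so that $q\ge1$. By (3.2), the bound (6.3) follows once we know that $\theta_0$ and $\theta_1$ are linearly independent.

Suppose $c_0\theta_0=c_1\theta_1$. Since $U''\not\equiv0$, there is an interior interval on which $f\ne0$. On this interval put
$$v=\frac{c_0\chi_0}{z-z_0}=\frac{c_1\chi_1}{z-z_1}.$$
By (2.5), $\Delta_k((z-z_a)v)=fv$ for both $a$. Subtracting gives $\Delta_kv=0$. The identity
$$\Delta_k((z-z_a)v)=(z-z_a)\Delta_kv+2g^2v'+fv$$
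then gives $v'=0$, and so $k^2v=-\Delta_kv=0$. By uniqueness for the ODE (2.5), $c_a\chi_a$ vanishes on all of $I$. Since $\chi_a(z_a)=1$, we get $c_0=c_1=0$. This completes the proof of Theorem 1(a).

**Proof of Theorem 1(c).** The smooth datum $e_{n,a}$ has $s_*=\sigma_{n,a}$. The codimension statement is trivial for $s\le1$, so let $s>1$ and $N=\lceil s\rceil$.

By (5.3) and the bounds above, a profile is bounded in $H^s$ exactly when $c_{j,a}=0$ for every pair with $\gamma_{s,\sigma_{j,a}}$ unbounded. All such pairs have $j\le N-2$. The functionals $c_{j,a}$ are continuous on $H^s$. They are linearly independent because $c_{j,a}(e_{l,a'})=\delta_{jl}\delta_{aa'}$. ∎

**Remark 6.1 (necessity of (S)).** Suppose $\mathcal L_k\omega_0=c\,\omega_0$ with $\omega_0\ne0$. By conjugation we may assume $\operatorname{Im}c\ge0$. The relation $(z-c)\omega_0=fG\omega_0$ shows that $\omega_0$ is smooth: $G$ gains two derivatives, and dividing by $z-c$ loses at most one, by Hardy's inequality. The profile $e^{i(z-c)\tau}\omega_0$ is unbounded in every $H^s$ with $s>0$.

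## 7. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** Let $N=n+2$ and $B_a=-(n+1)g_a^{-2}\ell_{n,a}$. By (4.1) and (3.2), $b_{N,a}=B_a+O(\lambda^{-1/2})$. The pair
$$v=u_N-\sum_aB_a(e^{-iz_a\tau}-e^{-iz\tau})\theta_a,\qquad \phi_N-\sum_aB_ae^{-iz_a\tau}\chi_a$$
solves (2.6) with
$$F=F_N,\qquad Z=Z_N-\sum_aB_ae^{-iz\tau}\theta_a,\qquad |\beta_a|\lesssim\lambda^{-1/2}.$$
By (2.4) and Cauchy–Schwarz, for $\zeta\in H_0^1$,
$$|\langle e^{-iz\tau}\theta_a,\zeta\rangle|\le\int_\tau^\infty|\widehat{f\chi_a\zeta}(\xi)|\,d\xi\lesssim\lambda^{-1/2}\|\zeta\|_V .$$
Since $E_{N-1}\lesssim1$, Lemma 2.2 and (2.7) give $\|v(\tau)\|\lesssim\sqrt{\log(2+\tau)}$. Multiplying by $e^{iz\tau}$ gives the stated expansion.

The expansion implies $\|W(\tau)\|_{W^{n+2,1}}\lesssim\log(2+\tau)$. For $j\ge1$ let $D_j=W(2^{j+1})-W(2^j)$. Then $\|D_j\|_{W^{n+2,1}}\lesssim j$, and $\|D_j\|_{L^p}\lesssim2^{-j/2}$ by Proposition 4.2(c).

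Let $0\le s<s'<n+1+1/p$. Since $W^{n+2,1}(I)\subset W^{s',p}(I)$, interpolation gives
$$\|D_j\|_{W^{s,p}}\lesssim j\,2^{-(1-s/s')j/2}.$$
The same bound holds for $W(\tau)-W(2^j)$ when $2^j\le\tau\le2^{j+1}$. Summing in $j$ shows that $W$ is bounded in $W^{s,p}$. For $s\ge n+1+1/p$, it is unbounded by (6.2). ∎

**Proof of Theorem 3.** We have $f^{(j)}(z_a)=0$ for $j<m$, and $f^{(m)}(z_a)=U^{(m+2)}(a)/g_a^m$. Let $\omega_0\in C_c^\infty(0,1)$. By (3.1), $w_{j,a}\equiv0$ for $j\le m$, so $\omega_0\in\mathcal K_{m+1}$. Moreover,
$$\partial_\tau w_{m+1,a}=i(m+1)f^{(m)}(z_a)\,b_{1,a}. \tag{7.1}$$
Define
$$Q_a(\tau)=e^{iz_a\tau}\int_0^1\frac{\chi_a\,\omega}{U-z_a}\,dy .$$
By (2.1), (2.5) and Green's identity,
$$\partial_\tau Q_a=-ie^{iz_a\tau}\int_0^1(\chi_a\Delta_k\psi-\theta_a\psi)\,dy=-ie^{iz_a\tau}\big[\chi_a\partial_y\psi\big]_{y=0}^{y=1}=(-1)^a\,i\,g_ab_{1,a}.$$
By Theorem 1(b), $W(\tau)$ converges in $H_0^1$. By Hardy's inequality, $W/(z-z_a)$ then converges in $L^2$. The Riemann–Lebesgue lemma gives $Q_a(\tau)\to0$. Integrating (7.1),
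$$\ell_{m+1,a}=(-1)^{a+1}(m+1)f^{(m)}(z_a)\,g_a^{-1}Q_a(0),$$
which is the stated formula.

At a wall with $U^{(m+2)}(a)\ne0$, this functional is not identically zero on $C_c^\infty(0,1)$, because $\chi_a\not\equiv0$. Off its kernel, $s_*=\sigma_{m+1,a}$. This equals $5/2$ if $m=0$ and $m+3$ if $m\ge1$.

If instead $U''$ vanishes to infinite order at both walls, then (3.1) gives $w_{j,a}\equiv0$ for all $j$, so $s_*=\infty$. Theorem 1 now gives the last assertion. ∎

## References

- [HIZ] S. He, S. Iyer, W. Zhao, *Nonlinear inviscid damping of Couette flow with vorticity perturbations supported up to the boundary*, arXiv:2610.29975.
- [IJ] A. Ionescu, H. Jia, *Non-linear inviscid damping near monotonic shear flows*, Acta Math. 230 (2023).
- [J1] H. Jia, *Linear inviscid damping near monotone shear flows*, SIAM J. Math. Anal. 52 (2020); arXiv:1902.06849.
- [J2] H. Jia, *Linear inviscid damping in Gevrey spaces*, Arch. Ration. Mech. Anal. 235 (2020).
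- [Lu] W. Lu, *Singularity structures of linear inviscid damping in a channel*, arXiv:2405.04673.
- [MZ] N. Masmoudi, W. Zhao, *Nonlinear inviscid damping for a class of monotone shear flows in a finite channel*, Ann. of Math. 199 (2024).
- [T] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
- [WZZ] D. Wei, Z. Zhang, W. Zhao, *Linear inviscid damping for a class of monotone shear flow in Sobolev spaces*, Comm. Pure Appl. Math. 71 (2018); arXiv:1509.08228.
- [WZZu] D. Wei, Z. Zhang, H. Zhu, *Linear inviscid damping for the β-plane equation*, arXiv:1809.03065.
- [Z1] C. Zillinger, *Linear inviscid damping for monotone shear flows in a finite periodic channel, boundary effects, blow-up and critical Sobolev regularity*, Arch. Ration. Mech. Anal. 221 (2016); arXiv:1506.04010.
- [Z2] C. Zillinger, *On circular flows: linear stability and damping*, arXiv:1605.05959.
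- [Z3] C. Zillinger, *Linear inviscid damping in Sobolev and Gevrey spaces*, arXiv:1911.00880.
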